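# Relations in the Griffiths group of the cubic sevenfold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albano and Collino showed that the 3-cycles lying on smooth hyperplane sections of a very general cubic sevenfold span an infinite-dimensional subspace of its rational Griffiths group. We determine this subspace by generators and relations, up to a finite-dimensional summand. Outside a proper Zariski closed set of sections, the only relations say that the sum of a monodromy orbit is zero. The independence persists modulo every prime $\ell\ge5$, and the Griffiths group is infinite modulo every prime.

## 1. Introduction

Let $X$ be a smooth complex projective variety. Its Griffiths group $G^d(X)$ consists of the codimension $d$ cycles homologous to zero, modulo algebraic equivalence. We put $G^d_{\mathbb Q}(X)=G^d(X)\otimes\mathbb Q$. For a very general quintic threefold, $G^2_{\mathbb Q}$ is nonzero by Griffiths [13] and infinite-dimensional by Clemens [10].

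Voisin [21] reproved Clemens' theorem using the cycles carried by the Noether–Lefschetz locus of the hyperplane sections. With her method Albano and Collino [1] proved that $G^4_{\mathbb Q}(X)$ is infinite-dimensional for a very general cubic sevenfold $X\subset\mathbb P^8$. The method was later extended to general non-rigid Calabi–Yau threefolds [22] and to the other Fano complete intersections of Calabi–Yau type [12].

These arguments show that the Noether–Lefschetz cycles contain an infinite independent subfamily. They do not say which cycles are independent, nor whether the cycles are divisible. We answer both questions for the cubic sevenfold.

Let $\Sigma\subset\mathbb P^7$ be a smooth cubic with Jacobian ring $R$, and let $\operatorname{Hdg}(\Sigma)$ be the lattice of primitive integral classes of type $(3,3)$. A class $\lambda\in\operatorname{Hdg}(\Sigma)$ corresponds to an element $P_\lambda\in R^4$. We call the pair $(\Sigma,\lambda)$ *regular* if $P=P_\lambda$ satisfies

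$$qP\ne0\ \text{ in } R^6\quad\text{for every nonzero quadratic form } q \text{ of rank at most } 3. \tag{$*$}$$

A smooth hyperplane section $\Sigma$ of $X$ is *regular* if it carries a regular class. It is *exceptional* if $\operatorname{Hdg}(\Sigma)\neq0$ and it is not regular. Representing Hodge classes by cycles (Lemma 2.1) gives a linear map

$$z:\ \bigoplus_\Sigma \operatorname{Hdg}(\Sigma)_{\mathbb Q}\longrightarrow G^4_{\mathbb Q}(X),$$

where $\Sigma$ runs over all smooth hyperplane sections. The proof in [1] shows that $z$ has infinite rank.

When $X$ moves along loops, its regular pairs are permuted with finite orbits. The sections occurring in one orbit form a *packet*. The packet is *oriented* if the orbit of $(\Sigma,\lambda)$ does not contain $(\Sigma,-\lambda)$. In that case the sum of the orbit is a nonzero element of the source of $z$, which we call a *trace*.

**Theorem 1.** *Let $X$ be a very general cubic sevenfold.*

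1. *The regular sections form a countable dense subset of $|\mathcal O_X(1)|$, and each has $\operatorname{Hdg}(\Sigma)\cong\mathbb Z$. Every packet has at least two elements. On a finite union of packets the monodromy acts as the product of the full symmetric groups.*
2. *The kernel of $z$ is the direct sum of the span of the traces and the space of relations involving only exceptional sections.*
3. *The exceptional sections form a proper Zariski closed subset of the smooth sections. Their cycles span a finite-dimensional subspace $G_{\rm exc}\subset G^4_{\mathbb Q}(X)$.*

In other words,

$$\operatorname{Im}z\ \cong\ G_{\rm exc}\ \oplus\bigoplus_{\Pi\ \text{oriented}}\mathbb Q^{\Pi}/\mathbb Q(1,\dots,1)\ \oplus\bigoplus_{\Pi\ \text{not oriented}}\mathbb Q^{\Pi},$$

where $\Pi$ runs over the infinitely many packets. The exceptional sections do carry relations other than traces (Example 6.2). We do not compute $\dim G_{\rm exc}$, and we do not know whether $z$ is surjective.

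There is also an integral statement. On each regular section choose a cycle $Z_\Sigma$ whose class generates the group of primitive algebraic classes.

**Theorem 2.** *Let $X$ be very general, and discard one section from each oriented packet. If an integral combination $\sum c_\Sigma Z_\Sigma$ of the remaining cycles is divisible by $n$ in $G^4(X)$, then $n$ divides $144\,c_\Sigma$ for all $\Sigma$.*

*In particular, these cycles are linearly independent in $G^4(X)/\ell$ for every prime $\ell\ge5$. The groups $G^4(X)/\ell$ and $CH^4(X)/\ell$ are infinite for every prime $\ell$.*

Chow groups that are infinite modulo a prime were found on abelian threefolds by Schoen [18], Rosenschon–Srinivas [17] and Totaro [20]. Like these authors, we rely on a theorem of Bloch and Esnault [7].

The proofs use no infinitesimal invariant of normal functions. In §3 we follow Harris' scheme for enumerative problems [14]: we prove double transitivity and find a transposition. The transposition disturbs no other section, and so it reduces any relation to one with two terms. The idea of separating cycles by their ramification is due to Clemens [10]. In §4 two-term relations are excluded by a Picard–Lefschetz argument in the spirit of [13]. Part (3) rests on §5, where we apply the Ax–Schanuel theorem, following the approach of Baldi, Klingler and Ullmo [4] to the Noether–Lefschetz locus of surfaces.

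We end with the corresponding sharpening of [1, Theorem 2].

**Corollary.** *Let $Y$ be the intersection of a very general cubic sevenfold $X$ with two very general hypersurfaces of large degree. The cycles of Theorem 2 restrict to linearly independent elements of $G^4_{\mathbb Q}(Y)$, although the intermediate Jacobian $J^4(Y)$ is zero.*

Indeed, suppose that a combination of these cycles restricts to zero. By Nori's theorem [16, Theorem 2], a nonzero multiple of it has Abel–Jacobi invariant in the subtorus of $J^4(X)$ defined by the largest Hodge substructure of level one in $H^7(X)$. This subtorus is zero for very general $X$. By Remark 6.1 the combination is trivial.

## 2. Cycles on hyperplane sections

We write $h$ for the hyperplane class.

**Lemma 2.1.** *Let $\Sigma$ be a smooth cubic sixfold. If $\lambda\in H^6(\Sigma,\mathbb Z)$ is a Hodge class, then $24\lambda$ is algebraic. If $Z$ is a 3-cycle on $\Sigma$ homologous to zero, then $24Z$ is algebraically trivial.*

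*Proof.* Let $M\supset\mathbb C$ be a field and $L\subset\Sigma_M$ a line. The planes through $L$ form a $\mathbb P^5$. Consider those on which the cubic restricts to a multiple of the cube of the equation of $L$. They are defined by three linear and two quadratic equations, so they form a scheme with a zero-cycle of degree 4. Intersecting them with $\Sigma$ gives $12L=4h^5$ in $CH_1(\Sigma_M)$.

By [19, Theorem 1.7], $CH_1(\Sigma_M)$ is generated by norms of lines over finite extensions of $M$. Hence 12 kills the 1-cycles of degree zero over every $M$. Also 2 kills the zero-cycles of degree zero, since $\Sigma$ has a unirational parametrization of degree 2.

Apply the argument of [8] at the generic point of $\Sigma$, and then at the generic points of the resulting divisor. We get

$$24\Delta=24(\Sigma\times \mathrm{pt})+D\times L_0+\sum m_i\Gamma_i\quad\text{in } CH_6(\Sigma\times\Sigma).$$

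Here $D$ is a divisor, $L_0$ is a line, and each $\Gamma_i$ is irreducible with first projection $Y_i$ of dimension at most 4.

Let these correspondences act from the second factor to the first. The first two terms kill $H^6$ and $CH^3$. If $\dim Y_i=4$, the action of $\Gamma_i$ factors through $H^2$, respectively $\operatorname{Pic}$, of a resolution of $Y_i$. If $\dim Y_i=3$ it factors through $H^0$, and otherwise it is zero. For divisors, integral Hodge classes are algebraic and homological equivalence implies algebraic equivalence. ∎

Thus $z$ is well defined. It is constant on a connected algebraic family of pairs $(\Sigma,\lambda)$ in $X$. Indeed, over a curve of pairs, a cycle representing $24\lambda$ at a very general point spreads out over a finite cover of the curve.

Let $\mathcal C_m$ be the space of cubic forms in $x_0,\dots,x_{m+1}$, and let $\mathcal C_m^\circ$ be the open set of smooth ones. The dimensions of $\mathcal C_5,\mathcal C_6,\mathcal C_7$ are $84,120,165$. Let $S^i$ be the space of forms of degree $i$ in $x_0,\dots,x_7$.

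For $G\in\mathcal C_6^\circ$, the Jacobian ring $R$ is Gorenstein, with socle $R^8\cong\mathbb C$ and $\dim R^i=\binom8i$. We have

$$H^{4,2}=R^1,\qquad H^{3,3}_{\rm prim}=R^4,\qquad H^{2,4}=R^7,$$

of dimensions $8,70,8$. (The value of $h^{3,3}$ in [1, Lemma 2.1] should read 71.) Up to nonzero constants, the cup product and the infinitesimal variation of Hodge structure are given by multiplication in $R$ [23, Chapter 6].

**Lemma 2.2.** *Condition $(*)$ holds for general $(G,P)$ with $P\in R^4$. Suppose it holds, and for $e\in S^2$ let $b_e(a,a')=aa'eP$, a symmetric form on $S^1$. Then:*

1. *$b_e$ is nondegenerate for general $e$;*
2. *for every nonzero $k\in S^1$ there is an $e$ with $\ker b_e=\mathbb Ck$.*

*Proof.* For a fixed vector $v\neq0$, the map $G\mapsto\partial_vG$ is onto $S^2$. The forms of rank at most 3 have codimension $15>7$ in $S^2$. So the Jacobian ideal of a general $G$ contains no nonzero form of this kind.

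For the Fermat cubic, $R=H^*((\mathbb P^1)^8)$, and $(\sum x_i)^4:R^2\to R^6$ is bijective by hard Lefschetz. So $P:R^2\to R^6$ is bijective for general $(G,P)$. This proves the first assertion.

In a linear system of symmetric forms, a kernel vector of a member of maximal rank is isotropic for every member. If (1) failed, we would therefore have $a^2P=0$ for some $a\ne0$.

For (2), apply the same remark to the forms induced on $S^1/\mathbb Ck$ by those $e$ with $keP=0$. These $e$ form the annihilator of $kS^1P\subset R^6$. If all the induced forms were degenerate, we would have $a^2P=ka'P$ for some $a\notin\mathbb Ck$ and some $a'$. But $a^2-ka'$ is nonzero and has rank at most 3. ∎

The *Hodge locus* is the set of pairs $(G,\lambda)$ with $G\in\mathcal C_6^\circ$ and $0\ne\lambda\in\operatorname{Hdg}(\Sigma_G)$. Its irreducible components, which we simply call *components*, are countably many algebraic subvarieties of the Hodge bundle $F^3$. Each is finite over $\mathcal C^\circ_6$ [9]. Each is *invariant*, by which we always mean stable under $GL_8$.

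Near $(G,\lambda)$ the Hodge locus is identified with an analytic subset of $\mathcal C_6$ defined by eight equations. Their differentials are the functionals

$$\xi_k(u)=kuP_\lambda\in R^8,\qquad k\in S^1,\quad u\in S^3 .$$

A component $N$ is *regular* if its Zariski open subset $N^\circ$ of regular pairs is nonempty. Otherwise it is *exceptional*.

**Lemma 2.3.** *At a regular pair the Hodge locus is smooth of dimension 112, with conormal space $\{\xi_k\}$. For a regular component, the restriction map $\rho:N^\circ\to\mathcal C_5$, $(G,\lambda)\mapsto G|_{x_7=0}$, is smooth.*

*Proof.* If $k\ne0$, then $kx_7P_\lambda\ne0$ by $(*)$. So $\xi_k$ is nonzero on the kernel $x_7S^2$ of $\mathcal C_6\to\mathcal C_5$. Both statements follow. ∎

Let $E$ be an invariant subvariety of $\mathcal C_6$. We denote by $\widetilde E$ the variety of pairs $(F',H)$, where $F'\in\mathcal C_7$ and $H$ is a hyperplane with $F'|_H\in E$. If $E$ lies in the Hodge locus, we use the same notation and also record the class. Over the chart of hyperplanes $x_8=k(x)$, the substitution $x_8\mapsto x_8+k$ identifies $\widetilde E$ with $S^1\times E\times\mathbb C^{45}$. Hence $\dim\widetilde E=\dim E+53$.

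Fix a countable algebraically closed field $K_0\subset\mathbb C$ over which all components are defined. **From now on $X=\{F=0\}$, where the coefficients of $F$ are algebraically independent over $K_0$.** By the dimension count, no hyperplane section of $X$ lies in an invariant $K_0$-subvariety of $\mathcal C_6$ of codimension at least 9.

**Lemma 2.4.** *Suppose that $G\in\mathcal C_6^\circ$ lies in no invariant $K_0$-subvariety of codimension at least 9. If $(G,\lambda)$ lies on a regular component $N$, then $(G,\lambda)$ is regular and $\operatorname{Hdg}(\Sigma_G)$ has rank one.*

*Proof.* The first claim holds because $\dim(N\setminus N^\circ)\le111$.

Let $(G,\mu)$ lie on a component $N'$. An irreducible component of $N\times_{\mathcal C_6}N'$ through $(G,\lambda,\mu)$ is invariant and defined over $K_0$. It therefore has dimension at least 112, so $\mu$ stays Hodge along the germ of $N$. Comparing conormal spaces, we get an endomorphism $A$ of $S^1$ with $aP_\mu=A(a)P_\lambda$ for all $a$.

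Let $k$ be an eigenvector of $A$, with eigenvalue $t$. For every $a\in S^1$,

$$k\,(A(a)-ta)P_\lambda=a\,(kP_\mu-tkP_\lambda)=0 .$$

By $(*)$ we get $A=t\cdot\mathrm{id}$. Hence $P_\mu=tP_\lambda$ and $\mu=t\lambda$. ∎

**Proposition 2.5.** *The regular sections of $X$ form a countable dense subset of $|\mathcal O_X(1)|$.*

*Proof.* For a regular component, $\dim\widetilde{N^\circ}=165$, so its fibre over $F$ is finite. This gives countability.

For density we use Green's argument, as in [1, Proposition 2.5]. Take $\Sigma=X\cap\{x_8=0\}$ and write $F\equiv G+x_8e \pmod{x_8^2}$. Near $\Sigma$, flat transport maps the bundle of real primitive $(3,3)$-classes over $|\mathcal O_X(1)|$ to $H^6(\Sigma,\mathbb R)_{\rm prim}$. This map is a local diffeomorphism at $\lambda$ whenever $b_e$ is nondegenerate [23, §5.3.4].

By Lemma 2.2, for general $\Sigma$ and general real $\lambda$, both this condition and $(*)$ hold. Rational classes near $\lambda$ then give regular sections arbitrarily near $\Sigma$. ∎

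Let $K$ be the field generated over $K_0$ by the coefficients of $F$, and let $\overline K\subset\mathbb C$ be its algebraic closure. Then $G^4(X)=G^4(X_{\overline K})$, so we take all cycles to be defined over $\overline K$. Any pair on $X$ can be moved in a connected family to one whose section is defined over $\overline K$.

Finitely many cycles, pairs and relations spread out over a finite étale Galois cover of a $K_0$-open set $\mathcal U\subset\mathcal C_7^\circ$. We shrink $\mathcal U$ as needed. Loops in $\mathcal U$ based at $F$ act on these data and realize all Galois conjugations over $K$. This is the *monodromy*.

Since $\widetilde{N^\circ}$ is irreducible, the orbits of regular pairs are exactly the fibres over $F$ of the maps $\widetilde{N^\circ}\to\mathcal C_7$.

## 3. The monodromy of the regular sections

In this section $N$ is a regular component.

**Lemma 3.1.** *The generic fibre of $\rho:N^\circ\to\mathcal C_5$ is geometrically irreducible.*

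*Proof.* Let $L$ be the algebraic closure of $\mathbb C(\mathcal C_5)$ in $\mathbb C(N)$, and let $A$ be the integral closure of $\mathbb C[\mathcal C_5]$ in $L$. We must show that $A=\mathbb C[\mathcal C_5]$.

Put $B=L\cap\mathcal O(N^\circ)$. It contains $A$, because $N^\circ$ is normal. The group $GL_8$ acts on $N^\circ$ on the right, by $G\mapsto G\circ g$. Its scalars define gradings on $A$ and $B$, in which the coordinates of $\mathcal C_5$ have degree 3.

We claim that $B$ is zero in negative degrees. Let $Q\subset GL_8$ be the subgroup fixing $\mathbb C^7=\{x_7=0\}$ pointwise. It is connected and preserves $\rho$, so it acts trivially on $L$. For $b\in B$ and $y\in N^\circ$, the function $g\mapsto b(yg)$ therefore descends to $GL_8/Q$, the variety of injective $8\times7$ matrices. The non-injective matrices have codimension 2, so this function extends to a polynomial. If $b$ is homogeneous of negative degree, the polynomial is zero. This proves the claim.

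A constant vector field on $\mathcal C_5$ extends uniquely to a derivation of $L$. This derivation preserves $B$, because $\rho$ is smooth and so the vector field lifts locally to $N^\circ$. It lowers degrees by 3. By the claim, all derivatives of high order of a homogeneous element $a\in A$ vanish. Hence $a$, viewed locally as a function on $\mathcal C_5$, is a polynomial. ∎

**Proposition 3.2.** *The monodromy is transitive on the ordered couples $(\Sigma_1,\lambda_1),(\Sigma_2,\lambda_2)$ of pairs on $X$ that belong to $N$ and have $\Sigma_1\ne\Sigma_2$. For each such couple, $\Sigma_1\cap\Sigma_2$ is a smooth cubic fivefold.*

*Proof.* Let $M$ be the open subset of $\widetilde{N^\circ}\times_{\mathcal C_7}\widetilde{N^\circ}$ where the two hyperplanes differ. It maps $GL_9$-equivariantly to the homogeneous space of couples of distinct hyperplanes. Its fibre over $(\{x_8=0\},\{x_7=0\})$ is

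$$(N^\circ\times_{\mathcal C_5}N^\circ)\times\mathbb C^9,$$

where the last factor records the terms divisible by $x_7x_8$.

By Lemmas 2.3 and 3.1, this fibre is irreducible and dominates $\mathcal C_5$. So $M$ is irreducible, of dimension $2\cdot112-84+9+16=165$. The points of $M$ over $F$ are therefore generic over $K_0$ and form one orbit. ∎

Let $\mathcal N$ be a finite set of components containing $N$; exceptional components are allowed. The pairs on $X$ belonging to members of $\mathcal N$ fall into finitely many connected families, which the monodromy permutes. Each regular pair is a family by itself.

**Proposition 3.3.** *At least two sections of $X$ carry a pair belonging to $N$. For every couple as in Proposition 3.2, some monodromy transformation exchanges $(\Sigma_1,\lambda_1)$ with $(\Sigma_2,\lambda_2)$ and fixes every family not supported on $\Sigma_1$ or $\Sigma_2$.*

*Proof.* **Step 1: a fold.** Let $\pi:\widetilde{N^\circ}\to\mathcal C_7$ be the projection. Fix any $(G,\lambda)\in N^\circ$ and put $P=P_\lambda$. Cubes span $S^3$, so there is a $k\in S^1$ with $k^3P\ne0$. By Lemma 2.2 choose $e$ with $\ker b_e=\mathbb Ck$. For $l\in S^1$ put

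$$F'=G+x_8e+x_8^2l .$$

The section of $F'$ by $x_8=a$ is $G+ae+a^2l$. So at the point $a=0$ the fibre $\pi^{-1}(F')$ has tangent space $\ker b_e=\mathbb Ck$.

Let $\psi$ be a function vanishing on the germ of $N$, with $d\psi_G=\xi_k$. For $a=tk+t^2k'$, the coefficient of $t^2$ in $\psi(G+ae+a^2l)$ is

$$k^3lP+kk'eP+\tfrac12d^2\psi(ke,ke).$$

The middle term is zero, and the last does not depend on $l$ or $k'$. So for suitable $l$ the coefficient is nonzero for all $k'$. The fibre then has length exactly 2 at our point. As $\pi$ is a map between smooth varieties of equal dimension, it is there a *fold*: in suitable analytic coordinates it is $(t,y)\mapsto(t^2,y)$.

The fold points form a smooth locally closed divisor in $\widetilde{N^\circ}$, and every pair of $N^\circ$ occurs at some fold point. Choose an irreducible component $\Phi$ of this divisor whose pairs are dense in $N$. Let $D\subset\mathcal C_7$ be the closure of $\pi(\Phi)$. It is a hypersurface.

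**Step 2: the tangent space of $D$ determines the hyperplane.** Let $C\subset\mathcal C_6$ be the union of the closures of the images of the members of $\mathcal N$. Choose an invariant algebraic Whitney stratification of $C$ such that, over each stratum, every member of $\mathcal N$ is a covering space, possibly empty.

Let $(F_0,H_0,\lambda_0)\in\Phi$ be generic over a countable algebraically closed field containing $K_0$ over which these data are defined. Let $k$ span the kernel of the corresponding form $b_e$.

The hyperplane $T_{F_0}D$ is the image of $d\pi$. This image is the kernel of $u\mapsto\xi_k(u|_{H_0})$. By $(*)$, $kaP_{\lambda_0}\neq0$ for every nonzero linear form $a$ on $H_0$. Consequently:

$$T_{F_0}D\ \text{ contains all cubics vanishing on a hyperplane } H\ \text{ only if }\ H=H_0. \tag{3.1}$$

**Step 3: there is no other critical point.** Let $E$ be a stratum of $C$, and let $(F_0,H)$ be a critical point of $\widetilde E\to\mathcal C_7$. The closure of this point over our countable field dominates $D$. By generic smoothness, the image of the differential at $(F_0,H)$ contains $T_{F_0}D$. Since the point is critical, the image equals $T_{F_0}D$. But the image contains every cubic vanishing on $H$. By (3.1), $H=H_0$.

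**Step 4: the loop.** By Lemma 2.4, the Hodge classes of $F_0|_{H_0}$ are the multiples of $\lambda_0$. So near $F_0|_{H_0}$, the set $C$ is the smooth image of $N$, and the pairs above it are multiples of the flat continuation of $\lambda_0$.

The map $\widetilde C\to\mathcal C_7$ is proper. Over a small ball around $F_0$, its source therefore splits into two disjoint pieces. The first is the fold. On the second the map is a proper stratified submersion, by Step 3. By Thom's first isotopy lemma, the strata of the second piece are products over the ball, and so are their coverings.

A small loop around $D$ thus exchanges the two sheets of the fold, together with their classes, and fixes all other families. The two sheets have distinct hyperplanes. Transport this loop to $F$, and conjugate it using Proposition 3.2. ∎

## 4. Divisibility of normal functions

A cycle $Z$ homologous to zero on $X$ defines a multivalued normal function $\nu_Z$ on $\mathcal U$. Its continuation along a loop $\gamma$ is $\nu_{\gamma Z}$.

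We use the following standard facts [23]. The vanishing cycles of $X$ generate $H_7(X,\mathbb Z)$ and are conjugate up to sign, so they are indivisible. As the intersection form is unimodular, the Picard–Lefschetz formula shows that the monodromy is irreducible on $H^7(X,\mathbb Q)$, and on $H^7(X,\mathbb Z/\ell)$ for every prime $\ell$. Since $h^{5,2}(X)\neq0$, it follows that $\nu_Z=0$ when $Z$ is algebraically trivial.

We need the same vanishing for torsion classes. For this we use the sevenfolds

$$X_0:\quad f_1(x_0,x_1,x_2)+f_2(x_3,x_4,x_5)+f_3(x_6,x_7,x_8)=0,$$

where the $f_i$ define smooth plane cubics $E_i$. Their relation to $A=E_1\times E_2\times E_3$ is discussed in [12]. The planes $\langle p_1,p_2,p_3\rangle$, with $p_i\in E_i$, lie in $X_0$. They define a correspondence $\Psi$ mapping $CH^4(X_0)$ to $CH^2(A)$ and $H^7(X_0)$ to $H^3(A)$.

**Lemma 4.1.** *The composite $H^7(X_0,\mathbb Z)\to H^3(A,\mathbb Z)\to\bigotimes_iH^1(E_i,\mathbb Z)$ is surjective.*

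*Proof.* We show that the dual map is split injective. Let $K_i\subset S^5$ be the link of the cone over $E_i$, and let $K'\subset S^{17}$ be the link of the cone over $X_0$; in this proof $S^5$ and $S^{17}$ denote spheres. Taking preimages in the circle bundle gives an isomorphism $H_1(E_i)\cong H_2(K_i)$, written $\gamma_i\mapsto\tau_i$.

The dual map sends $\gamma_1\otimes\gamma_2\otimes\gamma_3$ to the cycle swept out by the planes over $\gamma_1\times\gamma_2\times\gamma_3$. The preimage of this cycle in $K'$ is the join $\tau_1*\tau_2*\tau_3$.

By Alexander duality, every linear form on $H_2(K_i)$ is the linking number with a 2-cycle $\sigma_i$ in $S^5\setminus K_i$. The Milnor fibre $\{f_i>0\}\subset S^5$ is simply connected, so by the Wang sequence we may take $\sigma_i$ inside it. Then $\sigma_1*\sigma_2*\sigma_3$ lies in $\{f_1+f_2+f_3>0\}$ and misses $K'$.

Linking numbers multiply under joins, up to sign. So every linear form on $\bigotimes H_1(E_i)$ factors through $H_7(X_0)$. ∎

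**Proposition 4.2.** *If $Z$ is torsion in $G^4(X)$, then $\nu_Z=0$.*

*Proof.* The algebraically trivial classes form a divisible group, so we may suppose that $Z$ is torsion in $CH^4(X)$. Then $\nu_Z$ is a flat torsion section.

The Abel–Jacobi invariants of torsion cycles form a monodromy invariant subgroup of $H^7(X,\mathbb Q/\mathbb Z)$. Suppose it is nonzero. By irreducibility it contains $H^7(X,\mathbb Z/\ell)$ for some prime $\ell$. Specialize the corresponding cycles along a curve in $\mathcal C_7^\circ$. We find that for every choice of the $E_i$, each element of $H^7(X_0,\mathbb Z/\ell)$ is the invariant of a torsion element of $CH^4(X_0)$.

Hence $\Psi H^7(X_0,\mathbb Z/\ell)$ consists of invariants of torsion elements of $CH^2(A)$. Such invariants vanish in $H^3(\mathbb C(A),\mathbb Q/\mathbb Z)$ [6]. By the Merkurjev–Suslin theorem [15], $H^3(\mathbb C(A),\mathbb Z/\ell)$ injects into this group.

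The Künneth components of $H^3(A)$ other than $\bigotimes H^1(E_i)$ have a factor $H^2(E_i)$, so they also vanish at the generic point. By Lemma 4.1, the map

$$H^3(A,\mathbb Z/\ell)\to H^3(\mathbb C(A),\mathbb Z/\ell)$$

is zero.

By [7, Theorem 1.2], this map is nonzero for a threefold with good ordinary reduction at $\ell$, provided that the reduction has torsion-free crystalline cohomology and a nonzero 3-form. Choosing the $E_i$ with good ordinary reduction at $\ell$ gives a contradiction. ∎

Now let $\Sigma_1=X\cap\{x_8=0\}$ and $\Sigma_2=X\cap\{x_7=0\}$ be smooth sections whose intersection $W$ is a smooth cubic fivefold. Let $\mathcal A\subset\mathcal C_7$ be the affine space of cubics $F+x_7x_8a$, with $a$ a linear form. All its members contain $\Sigma_{12}=\Sigma_1\cup\Sigma_2$. They are smooth along $\Sigma_{12}$, which is a normal crossing divisor in each of them.

**Proposition 4.3.** *Let $Z_i$ be a 3-cycle on $\Sigma_i$ with primitive class. Suppose that, on a nonempty Zariski open subset of $\mathcal A$, the normal function of $Z_1-Z_2$ is $n$ times a single-valued holomorphic section. Then $3[Z_1]$ is divisible by $n$ in $H^6(\Sigma_1,\mathbb Z)$.*

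*Proof.* The normal function is lifted by integration over a continuously varying chain $\Gamma$ with $\partial\Gamma=Z_1-Z_2$. Adding a cycle to $\Gamma$, we may assume that this lift is $n$ times a local lift of the given section. Then

$$\gamma\Gamma-\Gamma\in nH_7(X,\mathbb Z)$$

for every loop $\gamma$ in the open set. The same holds for all loops in $\mathcal A\cap\mathcal C_7^\circ$, since the map on fundamental groups is onto.

Put $U=X\setminus\Sigma_{12}$. Let $\delta\in H_7(U)$ be the vanishing cycle of a one-nodal member of $\mathcal A$. For the corresponding loop, $\gamma\Gamma-\Gamma=\pm(\Gamma\cdot\delta)\delta$. Since $\delta$ is indivisible in $H_7(X,\mathbb Z)$, we get $n\mid\Gamma\cdot\delta$.

We claim that these $\delta$ generate $H_7(U)$ and that $H_6(U)=0$. Set $x_8=1$, and consider the function $f=F/x_7+a$ on $\Omega=\{x_7\ne0\}\cong\mathbb C^7\times\mathbb C^*$. For general $a$, its critical points are nondegenerate and have distinct values.

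The fibres of $f$ are the complements of $\Sigma_{12}$ in the members of a line in $\mathcal A$. Since $\Sigma_{12}$ is a relative normal crossing divisor in this family, $f$ is locally trivial at infinity. Up to homotopy, $\Omega$ is therefore obtained from $U$ by attaching 8-cells along vanishing cycles. As $H_6(\Omega)=H_7(\Omega)=0$, the claim follows.

Thus $\Gamma$ is divisible by $n$ in

$$H_7(X,\Sigma_{12})=H^7(U)=\operatorname{Hom}(H_7(U),\mathbb Z).$$

So $[Z_1-Z_2]$ is divisible by $n$ in $H_6(\Sigma_{12})$. The Mayer–Vietoris sequence gives

$$0\to\big(H_6(\Sigma_1)\oplus H_6(\Sigma_2)\big)/\mathbb Z(h^3,-h^3)\to H_6(\Sigma_{12})\to H_5(W),$$

and $H_5(W)$ is torsion-free. Hence $[Z_1]\equiv mh^3\pmod n$ for some integer $m$. Intersecting with $h^3$ gives $3m\equiv0\pmod n$. ∎

## 5. The exceptional components

This section is needed only for Theorem 1(3).

**Lemma 5.1.** *Suppose that the Jacobian ideal of $G\in\mathcal C_6^\circ$ contains no nonzero quadric of rank at most 2. Let $k,l\in S^1$ be nonzero. Then $k:R^3\to R^4$ has rank at least 44, and $kl:R^3\to R^5$ has rank at least 18.*

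*Proof.* Consider graded Gorenstein quotients $A$ of a polynomial ring, of socle degree $s$, whose ideal contains a system of quadrics without common zero. Such an $A$ is a quotient of a complete intersection of $\dim A^1$ quadrics in $\dim A^1$ variables, so $\dim A^1\ge s$. Let $\beta_s$ be the least possible value of $\dim A^2$.

If the product $A^1\times A^1\to A^2$ has no zero divisors, Hopf's lemma gives $\dim A^2\ge2s-1$. Otherwise let $xy=0$ with $x,y\in A^1$ nonzero. The algebras $A/\operatorname{Ann}x$ and $A/\operatorname{Ann}y$ are of the same kind, with socle degree $s-1$, and the second is a quotient of $A/xA$. So

$$\dim A^2=\dim xA^1+\dim(A/xA)^2\ge(s-1)+\beta_{s-1}.$$

From $\beta_2=1$ we get $\beta_3\ge3$, $\beta_4\ge6$ and $\beta_5\ge9$.

By hypothesis the eight partial derivatives of $G$ stay independent modulo $k$. Hence $R/kR=R'/qR'$, where $R'$ is a complete intersection of seven quadrics in seven variables and $q\in R'^2$ is nonzero. The algebra $R'/\operatorname{Ann}q$ has socle degree 5, so

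$$\dim(R/kR)^4\le35-9=26 .$$

Thus $k:R^3\to R^4$ has rank at least $70-26=44$. By duality so does $l:R^4\to R^5$. The composite has rank at least $44+44-70=18$. ∎

**Lemma 5.2.** *Let $Y\subset\mathcal C_6^\circ$ be irreducible, of codimension at most 7. On a finite étale cover $Y'$ of its smooth locus, the variation $H^6_{\rm prim}$ splits over $\mathbb Q$ as $V_0\oplus V_1$. Here $V_0$ is constant of type $(3,3)$, the rank $r$ of $V_1$ is at least 53, and the algebraic monodromy group is $SO(V_1)$.*

*Proof.* Choose $Y'$ so that the algebraic monodromy group is connected. Quadrics of rank at most 2 have codimension 21 in $S^2$. So the hypothesis of Lemma 5.1 fails only in codimension at least $21-7$, and it holds at a general $G\in Y$.

Let $T\subset R^3$ be the image of $T_GY$. It has codimension at most 7. For every nonzero $k\in R^1$,

$$\dim kT\ge37,\qquad k\cdot T\cdot T=R^7. \tag{5.1}$$

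The second statement holds because, for $l\ne0$, the symmetric form $(u,u')\mapsto kluu'$ has rank greater than 14 and so cannot vanish on $T$.

The complex Lie algebra $\mathfrak g$ of the monodromy group is semisimple and graded by the Hodge decomposition [2]. By the theorem of the fixed part, the operators defined by $T$ kill all invariant tensors, so they lie in $\mathfrak g$. Counting also their conjugates, we get $\dim\mathfrak g\ge2\cdot49=98$.

Decompose $R^1\oplus R^4\oplus R^7$ into graded irreducible $\mathfrak g$-modules. By (5.1), a summand meeting $R^1$ contains $R^7$. So a single summand $V_1$ contains $R^1$ and $R^7$, and its dimension $r$ is at least $8+37+8=53$. The total dimension is 86, so no other constituent has dimension $r$, and $V_1$ is defined over $\mathbb Q$. Its orthogonal complement $V_0$ is of type $(3,3)$. Hence $V_0$ has finite monodromy, which is trivial on $Y'$. Thus $\mathfrak g\subset\mathfrak{so}(V_1)$.

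The grading operator normalizes $\mathfrak g$ and has trace zero on the irreducible module $V_1$, so it lies in $\mathfrak g$. Suppose that $\mathfrak g$ is not simple. Then $V_1=A\otimes B$, with both factors graded, self-dual and of dimension at least 2. If the grading of $B$ is trivial, then $T$ acts on $A$ alone, and $k=a\otimes b$ contradicts (5.1). The same applies to $A$. Otherwise each factor has two graded pieces, of equal dimension, and $r=4\cdot8=32$. This is again a contradiction.

So $\mathfrak g$ is simple and $r\le86<98\le\dim\mathfrak g$. The nontrivial irreducible modules of dimension less than $\dim\mathfrak g$ are listed in [3]. For $\dim\mathfrak g\ge98$ they are, up to duality:

- the standard module of $\mathfrak{sl}_m$ ($m\ge10$) and its symmetric and exterior squares, which are not self-dual;
- the standard module of $\mathfrak{sp}_{2m}$ and the 56-dimensional module of $E_7$, which are symplectic;
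- the primitive exterior square for $\mathfrak{sp}_{2m}$ ($m\ge7$), of dimension at least 90;
- the standard module of $\mathfrak{so}_m$.

Only the last case is possible. ∎

We use the following form of the Ax–Schanuel theorem.

**Theorem** ([5, Theorem A]). *Let $\mathcal P\to Y'$ be an algebraic principal bundle under a semisimple group $\mathbf H$, with a regular singular flat connection whose monodromy is Zariski dense. Suppose that a subvariety of $\mathcal P$ of dimension less than $d+\dim\mathbf H$ contains an irreducible $d$-dimensional analytic germ lying in a horizontal leaf. Then the projection of the germ lies in an irreducible subvariety of $Y'$ whose algebraic monodromy group is smaller than $\mathbf H$.*

**Proposition 5.3.** *The exceptional components of dimension at least 112 have only finitely many distinct images in $\mathcal C_6^\circ$.*

*Proof.* Suppose that there are infinitely many, and let $Y$ be a minimal closed set containing infinitely many of them. Then $Y$ is irreducible, of codimension at most 7. We obtain exceptional components $N_j$ whose images are proper subsets of $Y$ with dense union. Apply Lemma 5.2, and pull the $N_j$ back to $Y'$.

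The class carried by $N_j$ has a nonzero projection $\lambda_j'$ to $V_1$. Otherwise it would stay Hodge on all of $Y'$, and $N_j$ would not be a component. By the Hodge–Riemann relations, $\lambda'_j\cdot\lambda'_j\ne0$. Rescaling $\lambda'_j$, we map $N_j$ to the irreducible variety

$$\mathcal Q=\{(y,v):\ y\in Y',\ v\in F^3V_{1,y},\ v\cdot v=1\},\qquad\dim\mathcal Q=\dim Y+r-9 .$$

Let $\mathcal Z$ be an irreducible component, dominating $Y'$, of the closure of the union of the images. Then

$$\dim\mathcal Z<112+(r-1). \tag{5.2}$$

This is clear if $\dim Y<120$. If $Y=\mathcal C_6^\circ$, then $V_0=0$, and $\mathcal Z$ lies in the closed set where $(*)$ fails. By Lemma 2.2 this is a proper subset of $\mathcal Q$.

On the smooth locus of $\mathcal Z$, consider the algebraic bundle map $\nabla v:T\mathcal Z\to V_1$. Its kernel has dimension at least 112 at the smooth points of the images of the $N_j$, and hence everywhere. So through a very general point $(y,v)$ of $\mathcal Z$ there passes a germ $\mathcal L$ of dimension at least 112 along which $v$ is flat. The point $y$ is Hodge generic in $Y'$, and $\mathcal L$ is immersed in $Y'$.

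Let $\mathcal P$ be the bundle of oriented orthonormal frames of $V_1$. The frames whose first vector lies in $\mathcal Z$ form a variety of dimension

$$\dim\mathcal Z+\dim SO(r)-(r-1).$$

This variety contains a horizontal lift of $\mathcal L$. By (5.2) and the Ax–Schanuel theorem, the projection of $\mathcal L$ lies in a subvariety $Y''$ with smaller algebraic monodromy group.

The connected monodromy group of $Y''$ is normal in its generic Mumford–Tate group [2]. The latter contains $SO(V_1)$, because $y\in Y''$. So the connected monodromy group of $Y''$ is trivial, and the period map is locally constant on $Y''$. But the differential of the period map on $\mathcal C^\circ_6$ has kernel of dimension $64<112$. ∎

## 6. The relations in the Griffiths group

*Proof of Theorems 1 and 2.* Part (1) of Theorem 1 follows from Lemma 2.4 and Propositions 2.5 and 3.3.

**The traces are relations.** The image under $z$ of a trace is Galois invariant. A multiple of it is therefore represented by a cycle defined over $K$. The universal cubic in $\mathcal C_7\times\mathbb P^8$ is a vector bundle over $\mathbb P^8$, so $CH^4(X_K)=\mathbb Zh^4$. A homologically trivial element of this group is zero.

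**There are no others.** Choose the signs of the $Z_\Sigma$ so that, in each packet, their classes lie in one orbit. Suppose that

$$\sum c_\Sigma Z_\Sigma+Z_{\rm exc}=nZ\quad\text{in } G^4(X), \tag{6.1}$$

where $Z_{\rm exc}$ is a sum of cycles with primitive classes on exceptional sections.

Let $\Sigma_1\ne\Sigma_2$ belong to the same packet. Write $c_i,Z_i$ for $c_{\Sigma_i},Z_{\Sigma_i}$; the $c_i$ may be zero. Proposition 3.3 provides a monodromy transformation $\tau$ that exchanges $(\Sigma_1,[Z_1])$ with $(\Sigma_2,[Z_2])$ and fixes the families of all other pairs in (6.1). By Lemma 2.1 and the constancy of $z$ in families,

$$(c_1-c_2)(Z_1-Z_2)\equiv nZ'\pmod{\text{torsion}},\qquad Z'=Z-\tau Z .$$

By Proposition 3.2, $\Sigma_1\cap\Sigma_2$ is smooth, so we may form the family $\mathcal A$ of §4. The set $\mathcal A\cap\mathcal U$ contains $F$. A loop in it fixes the two pairs, since they are constant along $\mathcal A$. It therefore fixes $Z_1$ and $Z_2$ modulo torsion, and hence also $Z'$.

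By Proposition 4.2, $\nu_{Z'}$ is single-valued on $\mathcal A\cap\mathcal U$, and $n\nu_{Z'}=(c_1-c_2)\nu_{Z_1-Z_2}$. Along $\mathcal A$, the spread of $Z_i$ stays in $\Sigma_i$ and is homologous there to the constant cycle $Z_i$. The two have the same normal function, because $\Sigma_i$ has no odd cohomology.

Proposition 4.3 now shows that $3(c_1-c_2)[Z_1]$ is divisible by $n$. By Lemma 2.1, $[Z_1]$ is an indivisible class multiplied by a divisor of 24. Hence

$$n\mid72(c_1-c_2).$$

If the packet is not oriented, the same argument applies with $-Z_2$ in place of $Z_2$. It gives $n\mid72(c_1+c_2)$, and so $n\mid144c_1$.

An element of $\ker z$ has a nonzero multiple that satisfies (6.1) with $Z=0$, hence for every $n$. Its coefficients are therefore constant on each oriented packet and zero on the other packets. So its regular part is a combination of traces, and its exceptional part lies in $\ker z$ by itself. This proves Theorem 1(2).

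**The integral statement.** If one coefficient in each oriented packet is zero, the divisibilities above give $n\mid144c_\Sigma$ for all $\Sigma$. This is the first assertion of Theorem 2, and independence modulo $\ell\ge5$ follows.

For every prime $\ell$ we have $\ell^5\nmid144$. So the remaining cycles, which are infinite in number, are pairwise distinct in $G^4(X)/\ell^5$. Hence $G^4(X)/\ell$ is infinite. Finally, $G^4(X)/\ell$ injects into $CH^4(X)/\ell$, because algebraically trivial classes are divisible and $H^8(X,\mathbb Z)$ is torsion-free.

**The exceptional part.** By Lemma 2.4, the exceptional sections of $X$ are exactly the smooth sections lying in the image of an exceptional component of dimension at least 112. By Proposition 5.3 there are finitely many such images. Each is a proper closed subset of $\mathcal C_6^\circ$, and so misses the general section of $X$.

Fix one image $Y$, a $K_0$-generic point $y\in Y$, and a basis $\lambda_1,\dots,\lambda_m$ of $\operatorname{Hdg}(\Sigma_y)$. Let $Y^+$ be the $K_0$-closure of $(y,\lambda_1,\dots,\lambda_m)$ in the $m$-fold fibre power of the Hodge locus. It is invariant and finite over $Y$.

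A component with image $Y$ has a generic point of the form $(y,\sum a_i\lambda_i)$. It is therefore the image of $Y^+$ under the corresponding linear combination. The fibre of $\widetilde{Y^+}$ over $F$ has finitely many connected components, and on each of them the $m$ classes $z(\Sigma,\lambda_i)$ are constant. As $Y$ varies, these finitely many classes span $G_{\rm exc}$. This proves Theorem 1(3). ∎

**Remark 6.1.** Suppose only that the normal function of $\sum c_\Sigma Z_\Sigma$ is torsion. Pass to a multiple whose normal function is zero, and apply $\tau$. This gives $(c_1-c_2)\nu_{Z_1-Z_2}=0$, so Proposition 4.3 applies for every $n$. As above, the combination is a sum of traces.

Hence the cycles of Theorem 2 have linearly independent Abel–Jacobi invariants, provided that $X$ also avoids the zero loci of countably many nonzero normal functions. This is the form used for the Corollary.

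**Example 6.2.** The sevenfold $X$ contains exactly $321\,489$ three-planes $\Lambda_i$ [11]. They are pairwise disjoint. Indeed, two three-planes meeting in dimension $0,1,2$ depend on $38,34,28$ parameters and impose $39,36,30$ conditions on cubics.

The variety of cubics with two ordered disjoint three-planes is irreducible, of dimension 165. So the monodromy is transitive on ordered couples. Moreover the sections $\Sigma^{ij}$ spanned by $\Lambda_i$ and $\Lambda_j$ are smooth, since the Fermat sixfold contains two disjoint three-planes.

Three pairwise disjoint three-planes in $\mathbb P^7$ depend on 48 parameters and impose 60 conditions. So no section of $X$ contains three, and the $\Sigma^{ij}$ are distinct. We obtain the relation

$$z(\Sigma^{12},[\Lambda_1-\Lambda_2])+z(\Sigma^{23},[\Lambda_2-\Lambda_3])+z(\Sigma^{13},[\Lambda_3-\Lambda_1])=0,$$

which is not monodromy invariant. Thus the exceptional sections must be set apart in Theorem 1(2).
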